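\documentclass[usenatbib]{mn2e}
\usepackage{amssymb, amsmath}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\title[The inverse Doppler problem in Kerr-type metrics]
{\bf On the inverse Doppler problem for a single orbiting source in
Kerr-type metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Doppler shift of one orbiting source, recorded by one distant receiver,
is inverted exactly for the metric of a stationary axisymmetric spacetime
throughout the region swept by the orbit. No field equations or parametrized
model are used. The orbit must have three incommensurate frequencies, and a
matrix built from the record must have rank nine. We prove this rank
condition, for every off-axis receiver, in every analytic metric whose far
field agrees with the Kerr field through second order. The record then leaves
finitely many possible geometries, and exactly one once the frequencies of the
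meridional motion are identified. With that identification, the record of
almost any bound geodesic around a spinning Kerr black hole distinguishes its
metric, on the swept region, from all other smooth stationary axisymmetric
metrics.
\end{abstract}

\section[]{Introduction}

A star or pulsar in orbit about a compact object is a clock that can be read
from far away. Its apparent rate depends on its velocity, on the gravitational
field where it is, and on the path its light takes to reach us. We call the
total effect the Doppler shift, and its complete history the ``Doppler
record'' of the source. The record is a single function of time, whereas a
stationary axisymmetric metric consists of several functions of two variables.
The question addressed here is how much of the metric the record contains.

\citet{cisneros} extended the Kerr--Doppler formula of \citet{fanton} to
Kerr-type metrics, for a source moving azimuthally and emitting along its line
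of motion, so that competing models could be compared with observation. Our
purpose is twofold. We first invert the corresponding formula for eccentric,
inclined orbits, obtaining the metric from the shift without a model. We then
prove that the one algebraic condition needed for the inversion holds
automatically in a large class of spacetimes, strong-field regions included.

Frequency shifts have so far been inverted mainly for parameters.
\citet{herrera} and \citet{banerjee} express the Kerr mass and spin through
the shifts of circular orbiters, and this programme has been carried to other
families of metrics \citep[e.g.][]{rojas}. Timing a single pulsar can yield
the mass, spin and quadrupole moment of a black hole \citep{wex,liu,psaltis}.
\citet{ryan} obtains all multipole moments from gravitational waves, but
assumes vacuum and reflection symmetry and uses a whole sequence of orbits;
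\citet{brink} poses the broader problem of reconstruction without templates.
A recent non-parametric analysis of Sgr~A* (arXiv:2612.39122) constrains the
single function $g_{tt}$. Characteristic orbital frequencies by themselves can
fail to separate Kerr from other geometries \citep{neshat}.

Model-free reconstructions are known from much larger data sets.
\citet{frittelli} build the conformal metric from a two-parameter family of
solutions of the eikonal equation. \citet{klu} recover it from point sources
filling an open region, seen by an open set of observers, and
\citet{korzynski} extract curvature along a line of sight from two ensembles
of clocks. We borrow from this literature the idea of fitting a null cone to
gradients of arrival times. We also use the familiar fact that a
quasi-periodic signal determines a function on a torus \citep{binney,xu}.
The new points are that one source and one receiver supply a curve of null
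directions at each point, and that this curve is enough. In flat space it is
not enough; the proof depends on the second-order term of the Shapiro delay.

Our metrics are independent of $t$ and $\varphi$, but all ten components may
be nonzero, so they include the Kerr-type metrics of \citet{cisneros}. The
source may enter an ergoregion and need not fall freely. Neither its
trajectory nor the inclination of the receiver is assumed known, and light
bending is treated exactly within geometrical optics. The record is taken to
be exact and of unlimited duration.

The inversion formula and its uniqueness are derived from the two symmetries
in section \ref{killsec}. The rank condition is proved by an eikonal argument
in section \ref{eiksec}, which ends with the full statement of the result,
the Kerr case, and some limiting cases. We use geometrized units.

\section[]{Killing Vector Reconstruction}
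\label{killsec}

Let $g$ be a smooth metric on $\mathbb R\times\Sigma$ with Killing vectors
$\xi=\partial_t$ and $\eta=\partial_\varphi$. Define a map $\Phi$ from
$\mathbb R^4$ into the spacetime, away from the axis, by
\begin{align}
t&=q_0+\Delta t(q_1,q_2), & r&=r(q_1,q_2),\notag\\
\varphi&=q_3+\Delta\varphi(q_1,q_2), & \theta&=\theta(q_1,q_2),
\label{eq:orbit}
\end{align}
where the four functions are smooth and $2\pi$-periodic. The source has world
line $\Phi(\tau\nu)$, with proper time $\tau$ and constant
$\nu=(\nu_0,\nu_1,\nu_2,\nu_3)=(\nu_0,\vv\nu)$. We require that
$\nu_1,\nu_2,\nu_3$ be rationally independent, and that the Jacobian
$\partial(r,\theta)/\partial(q_1,q_2)$ be nonzero almost everywhere (a.e.).
This is the action-angle form of a non-resonant eccentric, inclined orbit.
Only the one orbit needs to have this form; multi-periodic orbits are also
common in non-integrable metrics \citep{gair}.

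We call the image of $\Phi$ the \emph{swept region}, and the rational
combinations of $\nu_1$ and $\nu_2$ the \emph{meridional frequencies}. The
unknown is the metric in the coordinates $q$,
\begin{equation}
G=\Phi^*g .
\end{equation}
Since $\partial_0$ and $\partial_3$ are mapped to $\xi$ and $\eta$, the matrix
$G$ depends only on $q_1,q_2$. It is invertible a.e. The normalization of the
4-velocity reads
\begin{equation}
G(\nu,\nu)=-1 .
\label{eq:norm}
\end{equation}
This holds for all $q$, because the line $\tau\vv\nu$ is dense modulo $2\pi$.

A signal emitted at $(t,r,\theta,\varphi)$ reaches a stationary receiver at a
time $U=t+T(r,\theta,\varphi)$, up to a constant. The photon's wave covector,
normalized by $k_t=-1$, is $k=-dU$. Lensing can produce kinks in $T$, so we
assume only that $T$ is locally Lipschitz near the swept region and that $dU$
is null a.e. A metric, a source and such a function $U$ make up a
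\emph{configuration}.

By eq.~(\ref{eq:orbit}), $U\circ\Phi=q_0+F(q_1,q_2,q_3)$, where $F$ is
Lipschitz and $2\pi$-periodic. The Doppler record is the arrival time as a
function of the emitter's proper time, which is found by counting cycles:
\begin{equation}
\mathcal U(\tau)=\nu_0\tau+F(\tau\vv\nu).
\label{eq:record}
\end{equation}
Wherever $F$ is differentiable, the ratio of emitted to received frequency is
\begin{equation}
\frac{\omega_o}{\omega}=\frac{d\,\mathcal U}{d\tau}=\sum_{a=0}^3\nu_ay_a,
\qquad y=(1,\partial_1F,\partial_2F,\partial_3F).
\label{eq:doppler}
\end{equation}

The first step of the inversion is harmonic analysis. As $F$ is bounded,
$\nu_0=\lim\mathcal U(\tau)/\tau$. By Weyl's equidistribution theorem, the
Fourier coefficients of $F$ are
\begin{equation}
F_{\vv m}=\lim_{S\to\infty}\frac1S\int_0^S
[\,\mathcal U(\tau)-\nu_0\tau]\,e^{-i\vv m\cdot\vv\nu\tau}d\tau ,
\quad \vv m\in\mathbb Z^3,
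\label{eq:fourier}
\end{equation}
and the same average vanishes at every frequency not of the form
$\vv m\cdot\vv\nu$. Given $\vv\nu$, the record thus determines $F$, and with
it all components of $y$.

The second step uses axisymmetry. The covector $y$ is the pull-back of $dU$,
so $G^{-1}(y,y)=0$ a.e. As $q_3$ varies, $y$ moves while $G$ stays fixed. On
the ten-dimensional space of symmetric $4\times4$ matrices $Q$, introduce the
non-negative quadratic form
\begin{equation}
\Gamma(q_1,q_2)[Q]=\frac1{2\pi}\int_0^{2\pi}
\Bigl(\sum_{a,b}Q_{ab}\,y_ay_b\Bigr)^2dq_3 .
\label{eq:gram}
\end{equation}
This is a $10\times10$ matrix computed from the record, and $G^{-1}$ lies in
its kernel a.e. The \emph{rank condition} is
\begin{equation}
\operatorname{rank}\Gamma(q_1,q_2)=9\quad\mbox{a.e.}
\label{eq:rank}
\end{equation}
When it holds, every nonzero $Q$ in the kernel is a multiple of $G^{-1}$, and
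eq.~(\ref{eq:norm}) fixes the multiple. We arrive at the inverse Doppler
formula,
\begin{equation}
G=-\frac{Q^{-1}}{Q^{-1}(\nu,\nu)},\qquad 0\ne Q\in\ker\Gamma .
\label{eq:inverse}
\end{equation}
It gives $G$ a.e., and hence everywhere by continuity.

The formula uses $\vv\nu$, while the record exhibits only a set of spectral
lines. To see how much this matters, let a second, primed configuration have
the same record, and assume eq.~(\ref{eq:rank}) for the unprimed one only.
The indices $\vv m$ with $F_{\vv m}\ne0$ span $\mathbb R^3$. Otherwise a
nonzero constant linear form would annihilate $y$, and its products with the
four $y_a$ would lie in $\ker\Gamma$. The rational span of the line
frequencies is therefore that of $\nu_1,\nu_2,\nu_3$. It is contained in the
span of $\nu_1',\nu_2',\nu_3'$, and so equals it. Also $\nu_0'=\nu_0$. Hence
$\nu'=L\nu$, where $L$ is an invertible rational matrix consisting of the
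block $L_{00}=1$ and a $3\times3$ block.

The continuous functions $F$ and $F'\circ L$ share a period lattice
$2\pi p\,\mathbb Z^3$ for some integer $p$. They agree on the line
$\tau\vv\nu$, which is dense modulo that lattice, so they are equal.
Consequently
\begin{equation}
\tilde G(q)=L^{\rm T}G'(Lq)L
\end{equation}
satisfies $\tilde G^{-1}(y,y)=0$ a.e.\ and $\tilde G(\nu,\nu)=-1$, with the
unprimed $y$ and $\nu$. It is constant along $\partial_0$ and along the
rational direction $\vv c=L^{-1}\partial_3$.

If the two configurations have the same meridional frequencies, rational
independence gives $L_{13}=L_{23}=0$, so $\vv c$ is parallel to $\partial_3$.
Then $\tilde G^{-1}\in\ker\Gamma$ a.e., and eq.~(\ref{eq:inverse}) yields
\begin{equation}
\tilde G=G .
\label{eq:same}
\end{equation}
When eq.~(\ref{eq:same}) holds, we say that the configurations have the
\emph{same geometry}. Near every regular point of $\Phi$, the map
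$\Phi'\circ L\circ\Phi^{-1}$ is then an isometry, and it carries one orbit to
the other with the same proper time. By Sard's theorem these local isometries
cover almost all of the swept region.

Suppose finally that nothing is known about the frequencies. Assume that
configurations obeying the rank condition, all with the given record, produce
infinitely many distinct tensors $\tilde G_j$, with directions $\vv c_j$. Let
$\Gamma_j(q)$ be defined as in eq.~(\ref{eq:gram}), but with the average taken
over the closed line through $q$ in the direction $\vv c_j$. Its kernel is
spanned by $\tilde G_j^{-1}$ a.e. Its Fourier series is that of the bounded
integrand, restricted to $\vv m\cdot\vv c_j=0$.

By a diagonal argument, pass to a subsequence such that, for each $\vv m$, the
product $\vv m\cdot\vv c_j$ is either zero for all large $j$ or nonzero for
all large $j$. The indices of the first kind form a subgroup
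$\mathcal K\subset\mathbb Z^3$. It is finitely generated, so after dropping
finitely many $j$ it is orthogonal to every $\vv c_j$. Let $\Gamma_\infty$
retain just the modes in $\mathcal K$. Parseval's identity gives
$\Gamma_j\to\Gamma_\infty$ in $L^2$, whence $\det\Gamma_\infty=0$ a.e. On the
other hand, $\Gamma_\infty$ is the average of each $\Gamma_j$ over the cosets
of the subgroup of the torus annihilated by $\mathcal K$. A null vector of an
average of non-negative forms is a null vector of almost all of them, so
\begin{equation}
0\ne\ker\Gamma_\infty\subset\ker\Gamma_j\quad\mbox{a.e.}
\end{equation}
The one-dimensional kernels of the $\Gamma_j$ therefore coincide, and by
eq.~(\ref{eq:inverse}) so do the $\tilde G_j$. This is a contradiction. Among
configurations obeying the rank condition, only finitely many geometries share
a given record.

\section[]{Eikonal Analysis}
\label{eiksec}

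We now prove eq.~(\ref{eq:rank}). Let $\Sigma$ be connected and $g$ real
analytic. Suppose that there is a far region $r>R_0$, with Cartesian
coordinates $\vv x=r\vv e$ in which $\eta$ generates rotations about the
$z$ axis, where
\begin{align}
ds^2=N^2\Bigl[&-dt^2+2\,\vv h\cdot d\vv x\,dt\notag\\
&+\Bigl(1+\frac{2A}{r}+\frac{B}{r^2}\Bigr)d\vv x^2+O(r^{-3})\Bigr].
\label{eq:far}
\end{align}
Here $\vv h=-2J\,\hat{\vv z}\times\vv x/r^3$, and the constants satisfy
\begin{equation}
A\ne0,\qquad B\ne0 .
\label{eq:AB}
\end{equation}
The factor $N$ and all Cartesian components are to be analytic in $w=1/r$ and
$\vv e$ up to and including $w=0$, where $N=1$. We take $R_0$ so large that
$\xi$ is future timelike in the far region. The receiver is at rest at
infinity in the direction $\vv n=(\sin\iota,0,\cos\iota)$, with
$\sin\iota\ne0$.

We first describe the rays that reach it. It is convenient to include a scale
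parameter $\epsilon$, by evaluating the metric components at
$(\epsilon w,\vv e)$. Put $k_t=-1$ and $\vv k=k_r\vv e+w\vv\ell$, with
$\vv\ell$ conjugate to $\vv e$ on the unit sphere. Up to a positive factor,
the ray Hamiltonian is
\begin{equation}
H=\tfrac12\left(k_r^2+w^2\vv\ell^2-1-2\epsilon Aw\right)+\epsilon^2w^2H_2 ,
\label{eq:ham}
\end{equation}
with $H_2$ analytic. Each of Hamilton's equations for $w$, $k_r$, $\vv e$ and
$\vv\ell$ contains a factor $w^2$. After division by it, the flow is analytic
at $w=0$ and crosses that surface transversally, since $k_r=\pm1$ there. A ray
with $r\to\infty$ does reach this surface. Indeed $(r^2)''=2+O(1/r)$ in the
original Hamiltonian parameter, so $r$ grows linearly and both $w^2$ and the
torque are integrable. The final direction of an escaping ray thus depends
analytically on its initial data and on $\epsilon$.

At $\epsilon=1$, the rays with final direction $\vv n$ are labelled by their
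final value of $\vv\ell\in\mathbb R^2$. Following each backwards as far as it
goes, we obtain a \emph{connected} analytic three-dimensional manifold
$\Lambda$ of pairs $(x,k)$, $x\in\Sigma$. It contains the direct image and all
higher-order images. To say that $U$ is an arrival time for this receiver
means that $(x,-dU)\in\Lambda$ for almost every $x$.

For $\epsilon=0$ the rays are straight. The implicit function theorem then
gives, for small $\epsilon$, a unique $\vv k$ near $\vv n$ at each point with
$r=1$ and $\vv e\cdot\vv n\ge0$, analytic in $\epsilon$ and $\vv e$. Undoing
the scaling, the direct image at large $r$ has a convergent expansion
$\vv k=\vv n+\vv k_1+\vv k_2+\cdots$, with $\vv k_j$ homogeneous of degree
$-j$. The ray equations prescribe $(\vv n\cdot\nabla)\vv k_j$ in terms of
lower orders, and so have at most one solution that decays along $\vv n$.
Hence $\vv k_j=-\nabla T_j$, where $-\vv n\cdot\vv x+T_1+T_2$ solves the
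eikonal equation
\begin{equation}
|\nabla T|^2+2\,\vv h\cdot\nabla T=1+\frac{2A}r+\frac B{r^2}+O(r^{-3}).
\end{equation}
Write $\mu=\cos\psi=\vv n\cdot\vv e$ and $s=r(1+\mu)$. The operator
$\vv n\cdot\nabla$ takes $\ln s$, $1/s$, $1/(rs)$ and $\psi/(r\sin\psi)$ to
$1/r$, $-1/(rs)$, $-1/r^3$ and $-1/r^2$, respectively, and
$|\nabla\ln s|^2=2/(rs)$. It follows that
\begin{align}
T_1&=-A\ln s,\notag\\
T_2&=\frac B2\,\frac{\psi}{r\sin\psi}-\frac{A^2}{s}
-\frac{2J\,(\hat{\vv z}\times\vv x)\cdot\vv n}{rs}.
\label{eq:delay}
\end{align}
These are the known first- and second-order delays \citep[cf.][]{leponcin},
together with the Lense--Thirring term.

Now fix a colatitude $\theta$ near $\iota$ with $\sin\theta\ne0$ and
$\cos\theta+\cos\iota\ne0$, and an interval of $\varphi$ on which
$0<\psi<\pi/2$. Along this arc,
\begin{equation}
1+\mu=\alpha+\beta\cos\varphi,
\end{equation}
with $\alpha=1+\cos\theta\cos\iota$ and $\beta=\sin\theta\sin\iota\ne0$.
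At radius $r=1/\epsilon$, take Euclidean orthonormal cylindrical components of
$\vv k$ and set
\begin{equation}
X=\frac{k_\rho}{\sin\iota},\quad
Y=-\frac{k_{\hat\varphi}}{\sin\iota},\quad
Z=\frac{k_z-\cos\iota}{\epsilon A(\cos\theta+\cos\iota)} .
\end{equation}
Since $k_t=-1$, a rotation-invariant quadratic form in $k$ along the arc is
the same thing as a polynomial of degree at most two in $X,Y,Z$ with constant
coefficients. From eq.~(\ref{eq:delay}),
\begin{align}
(X,Y,Z)={}&\Bigl(\cos\varphi,\ \sin\varphi,\ \frac1{1+\mu}\Bigr)\notag\\
&+\epsilon\,(X_1,Y_1,Z_1)+O(\epsilon^2),
\label{eq:curve}
\end{align}
where $X_1$ and $Y_1$ are rational in $\cos\varphi,\sin\varphi$, and $Z_1$ is
a nonzero constant times $r^2\partial_zT_2$.

Consider the polynomials that vanish on the limiting curve $\epsilon=0$. By
analyticity they vanish for all $\varphi$, so their parts odd and even in $Y$
vanish separately. Put $v=\alpha+\beta X$, so that $Z=1/v$ on the curve. The
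odd part is $Y$ times a combination of $1,v,Z$, and must be zero. The even part
is a combination of the seven monomials $1,v,v^2,Z,Z^2,vZ,Y^2$, which on the
curve span the five functions $v^{-2},\dots,v^2$. The vanishing polynomials are
therefore exactly the combinations of
\begin{equation}
P_1=X^2+Y^2-1,\qquad P_2=(\alpha+\beta X)Z-1 .
\end{equation}

We show that only one relation survives for small $\epsilon>0$. Let
$\mathcal C$ be a fixed eight-dimensional complement to the span of $P_1$ and
$P_2$. Restriction to the curve is injective on $\mathcal C$ at $\epsilon=0$,
and hence bounded below uniformly for small $\epsilon$. Suppose that two
independent polynomials vanish on the curve (\ref{eq:curve}) for a sequence
$\epsilon\to0$. A nonzero combination of them has no $P_1$ component. It
cannot lie in $\mathcal C$, so it can be normalized to $P_2+R_\epsilon$ with
$R_\epsilon\in\mathcal C$. As $P_2=O(\epsilon)$ on the curve,
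$R_\epsilon=O(\epsilon)$, and a subsequence of $R_\epsilon/\epsilon$ converges
to some $R\in\mathcal C$. Dividing the relation by $\epsilon$ and taking the
limit,
\begin{equation}
\frac{\beta X_1}{1+\mu}+(1+\mu)Z_1
+R\Bigl(\cos\varphi,\sin\varphi,\frac1{1+\mu}\Bigr)=0 .
\end{equation}
Thus $Z_1$ is rational in $\cos\varphi,\sin\varphi$. The $A^2$ and $J$ terms
of $T_2$ do contribute rational functions. The $B$ term, however, contributes
a nonzero multiple of
\begin{equation}
r^2\partial_z\frac{\psi}{r\sin\psi}
=-\frac{\cos\iota-\mu\cos\theta}{\sin^2\psi}
-\psi\,\frac{\cos\theta-\mu\cos\iota}{\sin^3\psi}.
\label{eq:arccos}
\end{equation}
The coefficient of $\psi$ is not identically zero, because $\mu$ varies and
$\cos\theta$, $\cos\iota$ are not both zero. So $\psi=\arccos\mu$ would be an
algebraic function of $\mu$. This is impossible, since it has infinitely many
branches. For all large $r$, the null cone is therefore the only invariant
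quadric containing $k$ along the arc.

Analyticity carries this conclusion into the strong field. Let $D$ be the
Jacobian of the projection $\Lambda\to\Sigma$. Where $D\ne0$, $\Lambda$ is
locally the graph of an analytic field $k(x)$, and we can form the Lie
derivatives
\begin{equation}
S_j=\mathcal L_\eta^{\,j}(k\otimes k),\qquad
W=S_0\wedge S_1\wedge\dots\wedge S_8 ,
\end{equation}
the exterior product being taken on the space of symmetric tensors. On the far
arc, nine components of $k\otimes k$ are linearly independent analytic
functions of $\varphi$. Their Wronskian is not identically zero, so $W\ne0$
somewhere. The lift of $\eta$ to $\Lambda$ is analytic after multiplication by
$D$. For a large integer $p$, the product $D^pW$ thus extends to an analytic
section over all of $\Lambda$ that vanishes where $D=0$. Since $\Lambda$ is
connected, its zero set has measure zero, and so does the projection of that
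set to $\Sigma$.

Cover the rest of $\Lambda$, off the axis, by countably many graphs over boxes
in $(r,\theta,\varphi)$. By Fubini's theorem, on almost every circle of
constant $r,\theta$ in the domain of $U$, the field $-dU$ coincides with one
of these graphs on a set of $\varphi$ of positive measure. An invariant
quadratic form that annihilates $dU$ a.e.\ on the circle then annihilates that
analytic graph on an interval. It therefore annihilates the nine independent
tensors $S_0,\dots,S_8$, and is unique up to scale. The exceptional circles
correspond to a null set of $(q_1,q_2)$, by the Jacobian assumption on the
orbit. This proves eq.~(\ref{eq:rank}).

It remains to check that arrival times of the assumed kind exist in spite of
caustics. We use Busemann's construction. For this step only, suppose that the
slices of constant $t$ are spacelike Cauchy surfaces, and that every event can
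send a timelike signal to the far region. The causal relation is then closed,
and a causal curve between events that are not chronologically related is a
null geodesic \citep{oneill}. Place static receivers at $R_j\vv n$, with
$R_j\to\infty$, and let $U_j=t+T_j(x)$ be the earliest arrival time at the
$j$th. It is finite and lower semicontinuous. It is attained by a null
geodesic, which we call a first ray, and it is constant along that ray.

Given a compact $K\subset\Sigma$ and $R>R_0$, compactness provides a time $C$
such that every event with $r=R$, $t\ge C$ is in the chronological future of
every point of $\{0\}\times K$. A first ray from $\{0\}\times K$ cannot pass
through such an event. If $R_j>R$, it therefore stays in $r>R$ after the time
$C$. Hence any limit of these rays as $j\to\infty$ escapes to infinity. It has
positive Killing energy, and its final direction is $\vv n$ by continuity of
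the flow at $w=0$. By compactness of the set of initial directions, the first
rays from $K$, normalized by $k_t=-1$, have uniformly bounded initial
covectors for large $j$.

Near the start of a first ray, the past light cone of a slightly later point
on the ray is a smooth graph $t+\hat T(x)=\mbox{const}$, with
$d(t+\hat T)=-k$ at the start. Choose the constant to be the value of $U_j$ on
the ray. Every event on the cone can signal the receiver by that time, so
$T_j\le\hat T$, with equality at the start. Thus $T_j$ is lower semicontinuous
and is touched from above at every point by a smooth function with bounded
gradient there. It is consequently locally Lipschitz, uniformly for large $j$.
After constants are subtracted, a subsequence of the $U_j$ converges to a
locally Lipschitz $U=t+T$. This limit is non-decreasing along future causal
curves, and constant along a limit ray from each event. Where $dU$ exists, it
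is therefore non-negative on the future cone and zero on the tangent of that
ray, which forces $dU=-k$. So $U$ is an arrival time, that of the
first-arriving image.

Combining the two sections, we have the following result.

\medskip\noindent{\bf Theorem.} {\it Let $g$ be a connected analytic
stationary axisymmetric spacetime with the far field (\ref{eq:far}),
(\ref{eq:AB}). Let a source move as in eq.~(\ref{eq:orbit}), with rationally
independent frequencies and a.e.\ nonzero Jacobian. Let $U$ be any locally
Lipschitz arrival time for a receiver at infinity off the axis.

(i) The rank condition holds, and eqs.~(\ref{eq:fourier}), (\ref{eq:gram}) and
(\ref{eq:inverse}) give the metric on the swept region from the Doppler record
and $\vv\nu$.

(ii) Every smooth configuration with the same record and the same meridional
frequencies has the same geometry. It need not be analytic or asymptotically
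flat.

(iii) With no information on the frequencies, the configurations that satisfy
the hypotheses of the theorem and have the same record fall into finitely many
geometries.

If the slices of constant $t$ are spacelike Cauchy surfaces and every event
can send a timelike signal to the far region, the first-arriving image
provides such a $U$ on the whole spacetime.}
\medskip

For the Kerr metric with $0<|a|<M$, pass from Boyer--Lindquist coordinates to
\begin{align}
r_{\rm BL}&=\bar r\,(1+M/2\bar r)^2,\qquad z=\bar r\cos\theta_{\rm BL},\notag\\
x+iy&=(\bar r^2+a^2)^{1/2}\sin\theta_{\rm BL}\,e^{i\varphi}.
\end{align}
The Cartesian components are analytic in $M/r$, $a/r$ and $\vv e$. They are
Minkowskian for $M=0$ and isotropic Schwarzschild for $a=0$, and the remaining
second-order term, proportional to $Ma$, is the Lense--Thirring term. Thus
\begin{equation}
A=2M,\qquad B=\tfrac{15}2M^2,\qquad J=Ma .
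\end{equation}
The exterior of the horizon has both causal properties used above. Its stable
bound geodesics that are eccentric, inclined and non-polar have the form
(\ref{eq:orbit}), with frequencies analytic in the constants of motion
\citep{schmidt,hinderer}. The Jacobian vanishes only at turning points. At
each eccentricity and inclination, these orbits exist for every semi-latus
rectum $p$ above a separatrix value \citep{stein}. As $p\to\infty$, the
periastron and nodal precessions give
\begin{equation}
\frac{\nu_1}{\nu_2}-1\sim-\frac{3M}{p},\qquad
\frac{|\nu_3|}{\nu_2}-1\sim\pm\frac{2aM^{1/2}}{p^{3/2}} .
\end{equation}
No integer relation among the frequencies can then hold identically, so the
resonant orbits have measure zero. The theorem therefore applies to almost
every bound geodesic, however close to the hole, and to every off-axis
receiver. Any smooth configuration that reproduces its record, with the same
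meridional frequencies, is locally Kerr with the same mass and spin near
almost every point of the swept region.

Several limits show what the hypotheses are for. For a circular orbit,
$\nu_0=u^t$ and $\nu_3=\Omega u^t$, and eq.~(\ref{eq:doppler}) becomes
$\omega_o/\omega=u^t(1-\Omega k_\varphi)$. For forward tangential emission in
a Kerr-type metric, the null condition gives
\begin{equation}
k_\varphi=-\frac{g_{t\varphi}
+\sqrt{g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}}}{g_{tt}},
\end{equation}
and we recover the formula of \citet{cisneros}. Such orbits cannot determine
the metric. To see this, replace $g$ by $e^{2f}g$, where $f(r,\theta)$ has
compact support and vanishes with its gradient on the orbit. The light rays,
the proper time and the acceleration of the source are unchanged. For a
circular or equatorial orbit one can nevertheless change the scalar curvature
on the orbit itself, by $-6\Box f$. The same construction shows that, among
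smooth metrics, the conclusion (ii) cannot extend beyond the swept region.

For a receiver on the axis, the first arrival time is independent of
$\varphi$ and $\Gamma$ has rank one. In flat space $k_z$ is constant and the
rank is five. Even the first-order Shapiro delay does not suffice. If $B$, $J$
and the remainder in eq.~(\ref{eq:far}) all vanish, the direct image is
exactly $\vv k=\vv n+\sigma(\vv e+\vv n)$, with $\sigma(1+\sigma)=A/s$. It
obeys the second quadratic relation
\begin{equation}
(k_z-\cos\iota)(1+k_r)=A(\cos\theta+\cos\iota)/r ,
\end{equation}
so the condition $B\ne0$ cannot be dropped from (i).

\section[]{Summary and Discussion}

We have inverted the Doppler effect for a single source in a stationary
axisymmetric spacetime. The amplitudes and phases of the lines in the record
give the arrival time on the orbital torus. Its gradient, followed around the
axis, determines the null cone, and the proper time of the source supplies the
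scale. The outcome is eq.~(\ref{eq:inverse}). Earlier inversions of one
source's record return a finite list of parameters; this one returns the whole
metric on the swept region, and hence its Einstein tensor. Whether that region
is empty thus becomes a conclusion drawn from the data. If the rest frequency
is unknown, as for a pulsar, $\tau$ is known up to a constant factor, and so
is $G$.

The only input beyond the record is discrete, namely which frequencies are
meridional. We have not decided whether the finite number in (iii) can exceed
one. A second receiver settles the matter. Displacing the receiver by an angle
$\delta$ about the axis multiplies $F_{\vv m}$ by $e^{-im_3\delta}$. If two
configurations agree in both records, referred to the same emitted cycles,
then $\delta(m_3-\vv m\cdot\vv c)\in2\pi\mathbb Z$ for every line. For
irrational $\delta/\pi$ this forces $\vv c=\partial_3$, and
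eq.~(\ref{eq:same}) follows.

These are statements about exact data, and they exclude resonant and chaotic
orbits. When $\Phi$ and $T$ are analytic, so is the record, and any finite
stretch of it suffices in principle. We make no claim about noisy records.
In the weak field the rank condition rests on terms of order $M^2/r^2$, so the
inversion should be poorly conditioned there. The natural next step is to
bound the smallest nonzero eigenvalue of $\Gamma$ for strong-field orbits,
which controls how errors in $\Gamma$ propagate to the metric.

\end{document}
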